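\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\Z{\mathbb{Z}}
\def\uKh{\underline{Kh}}
\def\sig{\operatorname{sig}}
\def\eps{\epsilon}
\def\del{\backslash}

\begin{document}

\title[Signature and extremal Khovanov homology]{Signature and the extremal Khovanov homology of Turaev genus one links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dasbach and Lowrance showed that a non-split link of Turaev genus one has Khovanov homology $\Z$ in its lowest or highest quantum grading. They conjectured that such a group can always be found on a diagonal prescribed by the signature. We prove that the conjecture holds exactly when the determinant is nonzero, and in particular for all knots. We also give the correct statement when the determinant vanishes. As applications, we obtain a signed Jones polynomial obstruction to having Turaev genus one, and we show that $12n_{809}$ and $12n_{835}$ have Turaev genus at least two.
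\end{abstract}

\maketitle

\section{Introduction}

\subsection{Turaev genus one and almost alternating links}
Let $D$ be a connected link diagram with $c(D)$ crossings, of which $c_+(D)$ are positive and $c_-(D)$ are negative. Write $s_A(D)$ and $s_B(D)$ for the numbers of circles in its all-$A$ and all-$B$ states. The Turaev surface of $D$ has genus $\frac12(2+c(D)-s_A(D)-s_B(D))$, and the least such genus over the diagrams of a non-split link is its \textit{Turaev genus}.

Call a diagram \textit{cyclic} if it is a cycle of alternating $2$-tangles $R_1,\dots,R_{2k}$, where both closures of each tangle are connected and each tangle is joined to the next by two non-alternating arcs. Such a diagram has $s_A+s_B=c$. By work of Armond and Lowrance \cite{AL} and of Kim \cite{Kim}, every non-split link of Turaev genus one has a cyclic diagram. An \textit{almost alternating} diagram is one that becomes alternating when a single crossing, the \textit{dealternator}, is changed. If that crossing is not nugatory, the diagram is cyclic with $k=1$.

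\subsection{Extremal Khovanov homology}
Let $j_{\min}$ and $j_{\max}$ be the least and greatest quantum gradings in which the integral Khovanov homology $Kh(L)$ is nonzero. Let $\sigma(L)$ be the signature, normalized to be $-2$ on the positive trefoil.

Dasbach and Lowrance \cite{DL20} proved that if $L$ is non-split and of Turaev genus one, then $Kh^{*,j_{\min}}(L)$ or $Kh^{*,j_{\max}}(L)$ is isomorphic to $\Z$. Their theorem reaches the lower end when $L$ has a diagram that is $A$-adequate or $A$-almost alternating, and the upper end under the mirror condition. Beldon, DeStefano, Lowrance, Milgrim, and Villase\~nor \cite{BDLMV} later found a vanishing group next to the same end.

Conjecture 6.1 of \cite{DL20} asserts that an extremal $\Z$ can be found either at the lower end on the diagonal $2i-j=\sigma(L)+1$ or at the upper end on the diagonal $2i-j=\sigma(L)-1$. The case where the conditions above hold at both ends is treated in \cite{DL20}. The difficulty in general is that the signature may point to the end at which they fail. Our main theorem settles the conjecture.

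\begin{theorem}
\label{theorem:Main}
Let $L$ be a non-split link of Turaev genus one. Put $\nu=1$ if $\det L\neq0$ and $\nu=0$ if $\det L=0$. Then for some $i_0\in\Z$ at least one of the following holds.
\begin{enumerate}
\item $Kh^{*,j_{\min}}(L)=Kh^{i_0,j_{\min}}(L)\cong\Z$ and $2i_0-j_{\min}=\sigma(L)+\nu$.
\item $Kh^{*,j_{\max}}(L)=Kh^{i_0,j_{\max}}(L)\cong\Z$ and $2i_0-j_{\max}=\sigma(L)-\nu$.
\end{enumerate}
The conjecture of Dasbach and Lowrance holds for $L$ if and only if $\det L\neq 0$.
\end{theorem}

The case $\det L=0$ follows from \cite{DL20} and a parity argument. For the main case we prove a sharper statement, in which the signature selects the end and no adequacy hypothesis appears.

\begin{theorem}
\label{theorem:Diagram}
Let $D$ be a cyclic diagram of a link $L$ with $\det L\ne0$. Then $\sigma(L)=s_A(D)-c_+(D)\pm1$. If the sign is $-$, then statement (1) of Theorem \ref{theorem:Main} holds. If the sign is $+$, then statement (2) holds.
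\end{theorem}

The formula for $\sigma(L)$ goes back to \cite{DL18}. The groups found in \cite{DL20} lie in the first or second quantum grading of the chain complex. The group in Theorem \ref{theorem:Diagram} can lie arbitrarily deep in the complex (Example \ref{example:Pretzel}), and our proof gives a recursion that locates it.

As in \cite{DL20}, we apply the long exact sequence at crossings other than the dealternator. We also use the untongue move of Tsukamoto \cite{Ts}, which appears in \cite{DL18,DL20} and which McCoy \cite{McC} studied through Goeritz lattices. The new ingredient is an estimate for diagrams where this move is unavailable. The signature hypothesis makes a Goeritz lattice a definite sublattice of a Lorentzian lattice. The reverse Cauchy--Schwarz inequality then shows that blocking the move takes many crossings, so many that they cannot affect the extremal group. Our use of this inequality is modeled on arguments about exceptional classes in blow-ups of $\mathbb{CP}^2$, as in \cite{MS}.

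\subsection{Applications: the Jones polynomial and Turaev genus}
By \cite{DL18}, one of the two extreme Jones coefficients of a Turaev genus one knot is $\pm1$. Theorem \ref{theorem:Main} adds a sign.

\begin{corollary}
\label{corollary:Jones}
Let $K$ be a knot of Turaev genus one with Jones polynomial $a_mt^m+\dots+a_Mt^M$, where $a_ma_M\ne0$. Then $a_m=(-1)^{m+\sigma(K)/2}$ or $a_M=(-1)^{M+\sigma(K)/2}$.
\end{corollary}

The following was known conditionally on the conjecture \cite[Example 6.2]{DL20}.

\begin{corollary}
\label{corollary:Knots}
The knots $12n_{809}$ and $12n_{835}$ have Turaev genus at least two. In particular, they are not almost alternating.
\end{corollary}

Section \ref{section:Background} collects the facts about Khovanov homology that we need. Section \ref{section:Networks} translates almost alternating diagrams into graphs and lattices. Section \ref{section:Extremal} computes the extremal group, first for almost alternating diagrams and then for cyclic ones. Section \ref{section:Signature} deduces the main theorems, and Section \ref{section:Examples} contains examples.

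\section{Khovanov homology background}
\label{section:Background}

We use the conventions of \cite[Section 2]{DL20}. The unshifted homology $\uKh(D)$ is supported in quantum gradings $j\equiv s_A(D)\bmod 2$, and
\begin{equation}
\label{equation:Shift}
Kh^{i,j}(L)=\uKh^{i+c_-,\,j-c_++2c_-}(D).
\end{equation}
Thus if $D$ and $D'$ represent the same link, and $D$ has $x$ more positive and $y$ more negative crossings than $D'$, then
\begin{equation}
\label{equation:Isotopy}
\uKh^{i,j}(D')\cong\uKh^{i+y,\,j-x+2y}(D).
\end{equation}

\begin{theorem}[Khovanov \cite{Kh}]
\label{theorem:LES}
If $D_A$ and $D_B$ are the two resolutions of a crossing of $D$, then there is an exact sequence
$$\cdots\to\uKh^{i-1,j-1}(D_B)\to\uKh^{i,j}(D)\to\uKh^{i,j}(D_A)\to\uKh^{i,j-1}(D_B)\to\cdots.$$
\end{theorem}

The unknot has homology $\Z$ in bigradings $(0,\pm1)$. The complex of a mirror image is the dual complex, so mirroring exchanges the two statements in Theorem \ref{theorem:Main}.

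\section{Almost alternating diagrams and networks}
\label{section:Networks}

\subsection{Networks and their depth}
An edge of a checkerboard graph is a \textit{plus edge} if the $A$-resolution of its crossing deletes the edge and the $B$-resolution contracts it. Otherwise it is a \textit{minus edge}.

A \textit{network} $G$ is a planar graph with a distinguished edge $e$, whose ends are called $u_1$ and $u_2$. Let $E$ be the set of the other edges. Paths and forests always consist of edges of $E$, and $|c|$ denotes the number of edges of a path $c$. A \textit{$2$-path} is a path of length two from $u_1$ to $u_2$. A \textit{cut} is a minimal subset of $E$ meeting every path from $u_1$ to $u_2$, and it is \textit{small} if it has at most two edges. We regard a subset $H\subseteq E$ as a network by deleting $E\setminus H$.

A \textit{realization} of $G$ is a connected plane graph with the same edges and the same cycles as $G$. Making $e$ its only minus edge gives a link diagram $D$. If the realization has $v$ vertices, put
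$$K^{i,n}(D)=\uKh^{i+n+1,\;2n+3-v}(D).$$
These groups account for all of $\uKh(D)$, because $s_A(D)=v\pm1$.

\begin{definition}
\label{definition:Depth}
The \textit{depth} $m(G)$ is the least $n$ such that $K^{*,n}\ne0$ for some realization of $G$. The network is \textit{monic} if $K^{*,m(G)}=K^{0,m(G)}\cong\Z$ for every realization.
\end{definition}

If $E=\emptyset$, then $D$ is an unknot with one kink. In this case $G$ is monic of depth $0$ when $u_1\ne u_2$, and it has depth $-2$ when $u_1=u_2$.

\begin{lemma}
\label{lemma:Moves}
In each case below, $m(G)\ge m(G')+s$. If $G'$ is monic, then $G$ is monic and equality holds.
\begin{enumerate}
\item $G'=G\del h$ for a bridge $h\in E$, and $s=0$.
\item $G'=G\del h$ for a loop $h\in E$, and $s=1$.
\item $G'=G/g\del a'$ and $s=1$, where $a,a',g\in E$ are distinct, $\{e,a,a'\}$ is an edge-disjoint union of cycles, and $\{e,a,g\}$ is the set of all edges leaving some set of vertices.
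\end{enumerate}
\end{lemma}

The hypothesis of (3) survives the deletion or contraction of any other edges.

\begin{proof}
We show that $K^{i,n}$ of each realization of $G$ is isomorphic to $K^{i,n-s}$ of some realization of $G'$. A bridge is a positive nugatory crossing and a loop is a negative one. Untwisting and applying \eqref{equation:Isotopy} proves (1) and (2).

In (3), the edges $e$ and $a$ lie in one block. The edge $a'$ completes a triangle or is a loop, and $g$ lies in this block or is a bridge. A loop $a'$ or a bridge $g$ can be untwisted and reinserted wherever we like. The remaining blocks are connected summands of the diagram. We shrink them to beads, carry them along during the isotopy, and turn them over at the end if necessary so that their edges are plus edges.

Let $u$ be a common end of $e$ and $a$. The part of the graph on the same side of $\{e,a,g\}$ as $u$ is attached only at $u$ and through $g$. So after a flype, the edges at $u$ are exactly $e$, $a$, and $g$. Whatever lies on the side of $\{e,a,a'\}$ away from $g$ is attached only at the ends of $a'$. So after a second flype, $e$, $a$, and $a'$ bound a face.

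A Reidemeister 3 move now replaces the star at $u$ by a triangle. This triangle has a plus edge joining the far ends of $a$ and $g$, a minus edge joining the far ends of $e$ and $g$, and a minus edge that cancels $a'$ by a Reidemeister 2 move. The result is a realization of $G'$. It has lost one vertex and one crossing of each sign, so \eqref{equation:Isotopy} gives the claim.
\end{proof}

For $H\subseteq E$ and a forest $F\subseteq E\setminus H$, put
$$m(H;F)=m\big((H\cup F)/F\big)+|F|.$$

\begin{lemma}
\label{lemma:Expand}
Let $H\subseteq E$, and let $F$ range over the forests in $E\setminus H$.
\begin{enumerate}
\item For each such forest $F_0$, we have $m(G/F_0)+|F_0|\ge\min_{F\supseteq F_0}m(H;F)$.
\item Suppose that $H$ is monic, that $E\setminus H$ has no loops, and that $m(H;F)>m(H)$ whenever $F\neq\emptyset$. Then $G$ is monic and $m(G)=m(H)$.
\end{enumerate}
\end{lemma}

\begin{proof}
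If $h\in E$ is neither a loop nor a bridge, Theorem \ref{theorem:LES} gives, for each realization, an exact sequence
\begin{equation}
\label{equation:LES}
K^{i,n-1}(D/h)\to K^{i,n}(D)\to K^{i,n}(D\del h)\to K^{i+1,n-1}(D/h).
\end{equation}
Hence $m(G)\ge\min\{m(G\del h),\,m(G/h)+1\}$. For a loop or bridge, $m(G)\ge m(G\del h)$. Starting from $G/F_0$ and applying these bounds to the edges outside $H$ in turn proves (1).

For (2), choose $h\in E\setminus H$. By induction $G\del h$ is monic of depth $m(H)$, and (1) gives $m(G/h)+1>m(H)$. Now apply \eqref{equation:LES}, or Lemma \ref{lemma:Moves} if $h$ is a bridge.
\end{proof}

Taking $H=\emptyset$, and measuring distance along paths in $E$, we obtain
\begin{equation}
\label{equation:Distance}
m(G)\ge\min\{0,\operatorname{dist}(u_1,u_2)-2\}.
\end{equation}
We also see that a loopless network with $\operatorname{dist}(u_1,u_2)\ge3$ is monic of depth $0$. This is the $A$-almost alternating case of \cite{DL20}.

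\subsection{Definite networks}
Orient the edges of $E$, and give $\mathbb R^{E\cup\{e\}}$ the Lorentzian form
$$\langle\alpha,\beta\rangle=\sum_{h\in E}\alpha(h)\beta(h)-\alpha(e)\beta(e),\qquad Q(\alpha)=\langle\alpha,\alpha\rangle.$$
If $Q(\alpha),Q(\beta)\le0$ and $\alpha(e),\beta(e)>0$, the reverse Cauchy--Schwarz inequality says that
\begin{equation}
\label{equation:CS}
-\langle\alpha,\beta\rangle\ge\sqrt{Q(\alpha)Q(\beta)}.
\end{equation}
Moreover, such vectors are orthogonal only if they are proportional and $Q$ vanishes on both.

A vector $\alpha$ is a \textit{flow} if its restriction to $E$ is a flow from $u_1$ to $u_2$ of value $\alpha(e)$. When we write a flow as a sum of edges, its $e$-coordinate is understood. A \textit{potential} is a function $\varphi$ on the vertices with $\varphi(u_2)=0$. We view it as a vector by setting $\varphi(h)=\varphi(\text{tail})-\varphi(\text{head})$ and $\varphi(e)=\varphi(u_1)$. The potentials form the orthogonal complement of the flows.

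\begin{definition}
A network is \textit{definite} if $Q$ is positive definite on its flows. Equivalently, it has a potential $\varphi$ with $Q(\varphi)<0$ and $\varphi(e)>0$. We call such a potential a \textit{height function}.
\end{definition}

Deleting edges preserves definiteness, and a definite network has $\operatorname{dist}(u_1,u_2)\ge2$. A \textit{unit flow} is an integer flow $\eps$ with $Q(\eps)=1$, counted up to sign. If there are no loops, its value is nonzero, and we take it to be positive. In a definite network, distinct unit flows are orthogonal. Hence an integer flow $\alpha$ outside the span of a set $U$ of unit flows satisfies
\begin{equation}
\label{equation:Bessel}
Q(\alpha)\ge1+\sum_{\eps\in U}\langle\alpha,\eps\rangle^2.
\end{equation}
For a formal sum $\xi=\sum_{h\in E\cup\{e\}}x_hh$, write $\alpha(\xi)=\sum x_h\alpha(h)$ and
$$N(\xi)=\sum_\eps\eps(\xi)^2-Q(\xi),$$
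where $\eps$ ranges over all unit flows.

\begin{lemma}
\label{lemma:Cone}
Let $\varphi$ be a height function on a loopless network, and put $\theta=\sqrt{-Q(\varphi)}$.
\begin{enumerate}
\item A unit flow runs strictly downhill on each edge that it uses.
\item Suppose that a unit flow $\eps$ uses the edge $p$ but not $p'$, and a unit flow $\eps'$ uses $p'$ but not $p$. Then $p$ and $p'$ are parallel and, when they are oriented downhill, $\eps-p=\eps'-p'$.
\item If $N(\xi)>0$ and $x_e+\sum_\eps\eps(\xi)\eps(e)>0$, then $\varphi(\xi)\ge\theta\sqrt{N(\xi)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Replacing a nonzero coordinate $\eps(h)$ by zero gives a vector $\alpha$ with $Q(\alpha)\le0$. Thus $0>\langle\varphi,\alpha\rangle=-\eps(h)\varphi(h)$.

(2) Replace $\eps(p)$ and $\eps'(p')$ by zero. The resulting vectors are still orthogonal, so they are null and proportional. Thus $\eps(p)=\eps'(p')=1$, and $\eps-\lambda\eps'=p-\lambda p'$ for some $\lambda>0$. This is a flow of value zero on two edges, so the edges are parallel and $\lambda=1$.

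(3) Define $\beta$ by $\langle\alpha,\beta\rangle=-\alpha(\xi)$ for all $\alpha$, and put $\bar\beta=\beta+\sum\eps(\xi)\eps$. Then $Q(\bar\beta)=-N(\xi)$, $\bar\beta(e)>0$, and $\langle\varphi,\bar\beta\rangle=-\varphi(\xi)$. Apply \eqref{equation:CS}.
\end{proof}

Let $G$ be loopless and definite, with exactly $b\ge1$ $2$-paths. These are unit flows, so any two of them share an edge. After exchanging $u_1$ and $u_2$ if necessary, they are $f+f_1,\dots,f+f_b$, where $f$ runs from $u_1$ to a vertex $w$ and each $f_j$ runs from $w$ to $u_2$. Put $P=\{f,f_1,\dots,f_b\}$.

An \textit{ear} is a path $c$ in $E\setminus P$ that starts at $u_1$ and meets $\{w,u_2\}$ exactly in its last vertex. Put $\kappa=\kappa(c)=0$ if $c$ ends at $w$, and $\kappa=1$ if it ends at $u_2$. The flow
$$\hat c=c+f_1+\dots+f_b+(b-1+\kappa)f$$
has value $b+\kappa$, is orthogonal to the $2$-paths, and satisfies
\begin{equation}
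\label{equation:Ear}
Q(\hat c)=|c|-b-2\kappa+1.
\end{equation}
Therefore $|c|\ge b+2\kappa$. We call $c$ \textit{tight} if equality holds. Since no edge is parallel to $f$, a tight ear can end at $w$ only if $b\ge2$.

\begin{lemma}
\label{lemma:Ears}
In this situation the following hold.
\begin{enumerate}
\item $P$ is monic of depth $b$. If $c$ is a tight ear, then $m(P\cup c)=b+1$.
\item Let $F\subseteq E\setminus P$ be a forest. If $F$ contains an ear, then $m(P;F)\ge|F|-2\kappa(c)$ for some ear $c\subseteq F$. Otherwise, $m(P;F)\ge|F|+b-1$ when $F$ joins $w$ to $u_2$, and $m(P;F)=|F|+b$ when it does not.
\item $m(G)\ge b$. If there is no tight ear, then $m(P;F)>b$ for all nonempty $F$, and $G$ is monic of depth $b$.
\item $m(G\del h)<b$ for each $h\in P$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) In $P$, the edges $e$ and $f$ cancel by a Reidemeister 2 move, leaving an unknot with $b$ negative kinks. The first claim follows from \eqref{equation:Isotopy}. For the second, apply Lemma \ref{lemma:Moves}(3) $b$ times, with $a=f$, with $a'=f_j$, and with $g$ the first remaining edge of $c$. What is left of $E$ is either a loop or a $2$-path with a bridge, and is monic of depth one.

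(2) The network $(P\cup F)/F$ is $P$ with some of $u_1,w,u_2$ identified. Remove its loops by Lemma \ref{lemma:Moves} and apply \eqref{equation:Distance}. The depth is at least $-2$ if only $u_1,u_2$ are identified, at least $0$ if only $u_1,w$ are, and at least $b-1$ if only $w,u_2$ are or if all three are. Finally, $F$ contains an ear exactly when it joins $u_1$ to $w$ or $u_2$.

(3) We have $|c|-2\kappa\ge b$, with equality only for a tight ear. A path from $w$ to $u_2$ outside $P$ has at least two edges. Now combine (2) with Lemma \ref{lemma:Expand}.

(4) If $h=f$ or $b=1$, no $2$-path remains and the depth is $0$. Otherwise $b$ drops by one and the ears are unchanged, so none is tight and the depth is $b-1$.
\end{proof}

\section{Extremal Khovanov homology}
\label{section:Extremal}

\subsection{Almost alternating diagrams}
An edge $h\in E$ is \textit{essential} if $m(G\del h)<m(G)$. A \textit{core} is a loopless definite network in which $E$ is nonempty and consists of essential edges. Our goal is statement (a) below. The other statements carry the induction.

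\begin{theorem}
\label{theorem:Definite}
Let $G$ be a definite network.
\begin{enumerate}
\item[(a)] $G$ is monic.
\item[(b)] $m(H)\le m(G)$ for all $H\subseteq E$.
\item[(c)] If $F$ is a nonempty forest and $m(G\del F)=m(G)$, then $m(G/F)+|F|>m(G)$.
\item[(d)] $G$ has at least $m(G)$ unit flows, and each essential edge is used by a unit flow.
\item[(e)] If $G$ is a core, then it has a $2$-path and a small cut.
\end{enumerate}
\end{theorem}

In the next two lemmas $H$ is a core, and we assume Theorem \ref{theorem:Definite} for all networks with at most as many edges as $H$.

Fix a height function $\varphi$ on $H$, put $\theta=\sqrt{-Q(\varphi)}$, and orient the edges downhill. By (d) and Lemma \ref{lemma:Cone}(1), the unit flows are nonnegative, and every edge lies on a descending path from $u_1$ to $u_2$. A \textit{level} is a number between $0$ and $\varphi(u_1)$ that is not the height of a vertex. Let $I_h$ be the set of levels crossed by the edge $h$. A level is \textit{thin} if at most two edges of $H$ cross it. Let $\mu$ be the measure of the set of thin levels.

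Define $P$ and $b$ as above. If $b=1$, choose the labels so that $f$ lies in a small cut, exchanging $u_1,u_2$ and reversing heights if necessary. Call the unit flows other than the $2$-paths \textit{long}. List them as $\eps_1,\dots,\eps_r$, with values $d_1,\dots,d_r$. Orthogonality to the $2$-paths gives integers $t_i$ with
$$\eps_i(f_1)=\dots=\eps_i(f_b)=t_i,\qquad\eps_i(f)=d_i-t_i.$$
If one edge carries the whole value of a unit flow, then that flow uses exactly one other edge and is a $2$-path. Hence $0<t_i<d_i$.

\begin{lemma}
\label{lemma:Thin}
The core $H$ has a thin level. If $r\ge1$, then the following hold.
\begin{enumerate}
\item If every $t_i$ equals $1$, then $\mu^2\ge(b+r+1)\theta^2$.
\item If some $t_i\ge2$, then either $\mu^2\ge(r+1)\theta^2$, or we are in the following \emph{exceptional case}: $b=1$, $\mu^2\ge r\theta^2$, $\eps_i(f)\ge t_i$ for all $i$, and
\begin{equation}
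\label{equation:Exceptional}
\sum_{i=1}^r\big(d_i\pm\eps_i(p)\pm\eps_i(p')\big)^2\ge r+1
\end{equation}
for all distinct $p,p'\in H\setminus P$ and all choices of signs.
\end{enumerate}
\end{lemma}

\begin{proof}
We induct on $|H|$. If $r=0$, then $H=P$ and $I_f$ is thin. Suppose $r\ge1$. In each case we find $\xi$ with $\mu\ge\varphi(\xi)$ and conclude from Lemma \ref{lemma:Cone}(3) that $\mu^2\ge N(\xi)\theta^2$. The sign condition of that lemma will be evident from the values $\eps(\xi)$.

(1) Let $J=I_f$ if some $d_i\ge3$, and let $J$ be the set of all levels if every $d_i=2$. At a level in $J$, either one edge of $P$ crosses and each long flow uses exactly one other crossing edge, or two edges of $P$ cross and no other edge does.

Suppose that every level in $J$ is thin. Take $\xi=f$ in the first case and $\xi=e$ in the second. Then
$$N(f)=b-1+\sum(d_i-1)^2\ge b+r+2,\qquad N(e)=b+4r+1,$$
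respectively.

Otherwise two long flows use different edges at some level in $J$. Every long flow differs there from at least one of these two. By Lemma \ref{lemma:Cone}(2), there are $r\ge2$ parallel edges $p_i$ such that $\eps_i-p_i$ is independent of $i$ and vanishes on all of them. The $d_i$ then have a common value $d$, and $J\setminus I_{p_1}$ is thin. Take $\xi=f-p_1$ if $d\ge3$ and $\xi=e-p_1$ if $d=2$. The respective values
$$N(f-p_1)=b-2+(d-2)^2+(r-1)(d-1)^2,\qquad N(e-p_1)=b+1+4(r-1)$$
are at least $b+r+1$.

(2) Now $\sum t_i^2\ge r+3$. A small cut has two edges, since no edge carries the whole value of a long flow. If no small cut contains $f$, then $b=2$ and $\{f_1,f_2\}$ is a cut. In that case $I_{f_1}$ is thin and $N(f_1)=\sum t_i^2$, which suffices.

So let $\{f,g\}$ be a cut, let $S$ be the set of vertices on the side of $u_1$, and let $H[S]$ be the subgraph that they span. Then $\eps_i(g)=t_i$, and $g$ runs from some $y\in S$ to some $z\notin S$. Choose the cut with $\varphi(y)$ maximal. Every descending path from $u_1$ to $u_2$ uses $f$ or $g$, so $I_f\cap I_g$ is thin.

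If $\varphi(z)\ge\varphi(w)$, or if $w$ has degree two, then all of $I_g$ is thin, and $N(g)=\sum t_i^2-1$ suffices. Assume that neither holds. Then $f$ is the only edge entering $w$, so $\eps_i(f)\ge bt_i$, and some edge $o\ne f_1$ leaves $w$. Also
\begin{equation}
\label{equation:Overlap}
\mu\ge\varphi(y)-\varphi(w)=\varphi(g)+\varphi(z)-\varphi(f_1).
\end{equation}
If $y=u_1$, then $\mu\ge\varphi(f)$, and $N(f)\ge\sum t_i^2$ suffices. So assume $y\ne u_1$.

We claim that the loopless network $H'=H/g\del f_1$ is a core. Lower $\varphi$ by $\varphi(g)$ on $S$. The resulting potential $\varphi'$ on $H'$ has
$$Q(\varphi')=Q(\varphi)-\big(\varphi(g)-\varphi(f_1)\big)^2,$$
so it is a height function. Lemma \ref{lemma:Moves}(3), applied to $H$ and to $H\del h$, shows that every edge $h\ne f$ of $H'$ is essential. If $f$ were not essential, then $H'\del f$ would be a core by (b). This is impossible, because in $H'\del f$ the edge $o$ leaves $w$ and no edge enters $w$. The claim follows.

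By induction $H'$ has a thin level $\lambda$. By the choice of $g$, no single edge separates $u_1$ from $y$ in $H[S]$. Thus each level of $H'$ above $\varphi(z)$ is crossed by two edges of $H[S]$, and also by a path to $u_2$ that begins with $f,o$ and stays outside $H[S]$. Hence $\lambda<\varphi(z)$, and in particular $z\neq u_2$. In $H$, the level $\lambda$ is crossed by $f_1$ and at most two other edges. One of them, say $h$, lies on a descending path from $z$. So $h\notin P$, $b\le2$, and $\varphi(h)\le\varphi(z)$. By \eqref{equation:Overlap} we may take
\begin{equation}
\label{equation:Xi}
\xi=g+h-f_1,\qquad N(\xi)=\sum_{i=1}^r\eps_i(h)^2-2.
\end{equation}
If $b=2$, then $\eps_i(h)=d_i-2t_i=\eps_i(f)-t_i\ge t_i$, and $N(\xi)\ge r+1$.

Finally let $b=1$. A $2$-path of $H'$ cannot contain $f$. It therefore consists of an edge $a$ from $u_1$ to $y$ and an edge from $z$ to $u_2$, which we take as $h$. Then $\eta_h=f+f_1+a+g+h$ is a long flow of value two. Every other long flow is orthogonal to it, which gives
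\begin{equation}
\label{equation:Second}
\eps_i(h)=\eps_i(f)-\eps_i(a),\qquad\text{where }\eps_i(a)\le t_i\le\eps_i(f).
\end{equation}
There is an edge $a'\ne a$ of $H[S]$ at $u_1$. It is not parallel to $o$, so by Lemma \ref{lemma:Cone}(2) some long flow uses both $a'$ and $o$. For this flow both inequalities in \eqref{equation:Second} are strict, and $\eps_i(h)\ge2$.

If some $\eps_i(h)=0$, then each of $f,f_1,a,g$ carries $d_i/2$. So $\eps_i$ uses exactly one more edge, which must be parallel to $h$. Hence $N(\xi)\ge r+1$ if no edge is parallel to $h$.

Suppose instead that $h'$ is parallel to $h$. Then only $f_1,h,h'$ cross $\lambda$. For each of the $r-2$ long flows other than $\eta_h$ and $\eta_{h'}$, equation \eqref{equation:Second} gives an integer $n_i\ge1$ with
$$\eps_i(h)=\eps_i(h')=\eps_i(a)=n_i,\qquad\eps_i(f)=2n_i,\qquad n_i\le t_i\le2n_i.$$
Some $n_i$ is at least $2$, so $\sum n_i^2\ge r+1$ and $N(\xi)\ge r$. In such a flow, an edge of $H[S]$ other than $a$ carries at most $t_i-n_i\le n_i$. An edge with both ends outside $S$, other than $f_1,h,h'$, carries at most $\eps_i(f)-t_i\le n_i$. Thus for distinct $p,p'\notin P$,
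$$d_i-\eps_i(p)-\eps_i(p')\ge(2n_i+t_i)-t_i-n_i=n_i.$$
This proves \eqref{equation:Exceptional}.
\end{proof}

The next lemma says that the edges needed to destroy all small cuts of a core are too numerous to affect its extremal homology.

\begin{lemma}
\label{lemma:NoCut}
Let $G$ be a loopless definite network with no small cut. Suppose that $E=H\sqcup F$, where $F$ is a forest, $H$ is a core containing every $2$-path of $G$, and $m(H)>b$. Then $m(P;F')>m(H)$ for every forest $F'$ with $F\subseteq F'\subseteq E\setminus P$.
\end{lemma}

\begin{proof}
By (d), $m(H)\le b+r$. Thus $r\ge1$, and it suffices to show that $m(P;F')\ge b+r+1$.

Restrict a height function $\varphi$ of $G$ to $H$. Then $\sum_{h\in F}\varphi(h)^2<\theta^2$. Every thin level of $H$ is crossed by an edge of $F$, so
$$\mu\le\sum_{h\in F}|\varphi(h)|<\theta\sqrt{|F|}.$$
By Lemma \ref{lemma:Thin}, we have $|F|\ge b+r+2$ if every $t_i=1$. In general $|F|\ge r+1$, with equality possible only in the exceptional case.

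Suppose that $F'$ contains no ear. Lemma \ref{lemma:Ears}(2) gives the claim unless $F'=F$, $|F|=r+1$, and $F$ contains a path $c$ from $w$ to $u_2$. But then \eqref{equation:Bessel}, applied to the flow $c-f_1$, gives $|c|\ge\sum t_i^2\ge r+3$, a contradiction.

So $m(P;F')\ge|F'|-2\kappa$ for some ear $c\subseteq F'$. Let $\beta$ be $\hat c$ with its coordinates on $F$ set to zero, and put
$$s=Q(\beta)=|c\cap H|-b-2\kappa+1.$$
Since $|F'|\ge|F|+|c\cap H|$, it is enough to prove that
\begin{equation}
\label{equation:Goal}
|F|+s\ge r+2.
\end{equation}
This is clear if $s\ge1$, so assume $s\le0$. Then $c$ meets $F$, because $Q(\hat c)\ge1$. By \eqref{equation:Bessel},
$$|F|+s\ge Q(\hat c)\ge1+\Sigma,\qquad\text{where }\Sigma=\sum_{i=1}^r\langle\beta,\eps_i\rangle^2.$$
Thus \eqref{equation:Goal} holds whenever $\Sigma\ge r+1$.

\textit{Every $t_i$ equals $1$.} The bound $|F|\ge b+r+2$ gives \eqref{equation:Goal} unless $\kappa=1$ and $c\subseteq F$. In that case $\langle\beta,\eps_i\rangle=-d_i$, so $\Sigma\ge4r$.

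\textit{Some $t_i\ge2$, and $s=0$.} We may assume that we are in the exceptional case, so $b=1$ and $|c\cap H|=2\kappa$. If $\kappa=1$, then $\Sigma\ge r+1$ by \eqref{equation:Exceptional}. If $\kappa=0$, then $\langle\beta,\eps_i\rangle=-\eps_i(f)$, so $\Sigma\ge\sum t_i^2\ge r+3$.

\textit{Some $t_i\ge2$, and $s\le-1$.} Let $\omega_i$ be the sum of $\eps_i(h)^2$ over the edges $h\notin c\cup P$. Decompose $\eps_i$ into descending paths. The $t_i$ paths that avoid $f$ begin with ears. Each of these ears has an edge outside $c$, since $c\not\subseteq H$. Hence $\omega_i\ge t_i$.

Setting the coordinates of $\eps_i$ on the edges outside $c\cup P$ to zero gives a vector with $Q=1-\omega_i\le0$ and with the same pairing against $\beta$. By \eqref{equation:CS}, $\langle\beta,\eps_i\rangle\ne0$ and $\langle\beta,\eps_i\rangle^2\ge\omega_i-1$. So it suffices to show that $t_i\ge2$ forces $\omega_i\ge3$.

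Suppose that $t_i=\omega_i=2$. Then each of the two ears $c_1,c_2$ has exactly one edge outside $c$, and $\eps_i$ uses no other edge outside $c\cup P$. Thus
$$b+2\kappa(c_j)\le|c_j|\le|c\cap H|+1\le b+2\kappa-1.$$
It follows that $c$ ends at $u_2$, while $c_1$ and $c_2$ end at $w$. Since $c$ avoids $w$, each $c_j$ follows $c$ until its last edge, and so $c_1$ and $c_2$ share at least $b-1$ edges. Moreover $\eps_i$ leaves $w$ only along $f_1,\dots,f_b$. Hence $\eps_i-\hat c_1-\hat c_2$ is a flow on $P$ orthogonal to the $2$-paths, and it vanishes. But
$$\langle\hat c_1,\hat c_2\rangle=|c_1\cap c_2|-b+1\ge0,$$
so $Q(\eps_i)\ge2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:Definite}]
We induct on $|E|$. A loop is a unit flow and raises the depth by one, so Lemma \ref{lemma:Moves}(2) lets us assume that $G$ is loopless. It suffices to check (b) for the deletion of one edge. Once (b) is known, a forest as in (c) contains no essential edge.

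\textit{Case 1: there is no $2$-path.} Then $G$ and all its subnetworks are monic of depth $0$, and no edge is essential. Statement (c) follows from Lemma \ref{lemma:Expand}(1) with $H=\emptyset$.

\textit{Case 2: there is a $2$-path but no tight ear.} By Lemma \ref{lemma:Ears}, $G$ is monic of depth $b$. Deleting an edge lowers the depth if the edge is in $P$ and preserves it otherwise. This gives (a), (b), (d), and (e). Statement (c) follows from Lemmas \ref{lemma:Expand}(1) and \ref{lemma:Ears}(3).

\textit{Case 3: there are a tight ear $c$ and a small cut.} The network $P\cup c$ has two edge-disjoint paths from $u_1$ to $u_2$. So the cut has two edges, both in $P\cup c$. Write it as $\{a,g\}$, where $a$ lies on a $2$-path $\eps=a+a'$. Orient $g$ away from the side of $u_1$, and put $G'=G/g\del a'$.

A flow $\alpha'$ on $G'$ extends uniquely to a flow $\alpha$ on $G\del a'$, and $\langle\alpha,\eps\rangle=-\alpha(g)$. Therefore $\alpha'\mapsto\alpha+\alpha(g)\eps$ is an isometry from the integer flows of $G'$ onto the integer flows of $G$ orthogonal to $\eps$. It preserves the coordinates on $E\setminus\{a,a',g\}$. In particular $G'$ is definite. By induction and Lemma \ref{lemma:Moves}(3), $G$ is monic, and
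$$m(G)=m(G')+1,\qquad m(G\del h)=m(G'\del h)+1\quad(h\ne a,a',g).$$
If $h\in P$, then $m(G\del h)<b$. If $g\notin P$, then $G\del g$ has a cut with one edge, so it has no tight ear and its depth is $b$. Since $m(G)\ge b$, this proves (b).

Consequently $m(G)\ge m(P\cup c)=b+1$, and $a$, $a'$, $g$ are essential. A forest $F$ as in (c) avoids these edges. It is thus a forest of $G'$, with $m(G'\del F)=m(G')$ and $m(G/F)\ge m(G'/F)+1$. So (c) follows by induction. The edges $a,a',g$ are used by $2$-paths or by the unit flow $\hat c$, and the isometry gives the rest of (d). Statement (e) holds by assumption.

\textit{Case 4: there is a tight ear $c$ but no small cut.} Let $m_0$ be the largest depth of a proper subset of $E$. Since $P\cup c$ has a small cut, it is proper, and $m_0\ge b+1$. Let $H$ be any minimal subset of depth $m_0$. It is a proper subset and a core, and it contains $P$ by Lemma \ref{lemma:Ears}(4) and the inductive hypothesis (b).

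We claim that $m(H;F)>m_0$ for every nonempty forest $F\subseteq E\setminus H$. If $H\cup F\ne E$, then $m(H\cup F)=m_0$, and the claim is (c) for $H\cup F$. If $H\cup F=E$, the claim follows from Lemma \ref{lemma:NoCut} and Lemma \ref{lemma:Expand}(1) applied to $P$.

By Lemma \ref{lemma:Expand}(2), $G$ is monic of depth $m_0$. This gives (a) and (b). Given $F$ as in (c), choose $H$ disjoint from $F$, and combine the claim with Lemma \ref{lemma:Expand}(1). Finally, no edge outside $H$ is essential. So (d) is inherited from $H$, and $G$ is not a core.
\end{proof}

\subsection{Turaev genus one diagrams}
Armond and Lowrance \cite{AL} showed that each Turaev genus one link is a mutant of an almost alternating link. Integral Khovanov homology of links is not invariant under mutation, so we use the mutant only as a guide to the induction.

A \textit{necklace} is a horizontal cycle of $2$-tangles $R_1,\dots,R_{2k}$ of the following kind. Let $X_i$ be the checkerboard graph of $R_{2i-1}$ whose two terminals are the top and bottom regions. Let $Y_i$ be the checkerboard graph of $R_{2i}$ whose terminals are the left and right regions. We require all edges of these graphs to be plus edges.

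Let $X$ be the parallel connection of the $X_i$, and let $Y$ be the series connection of the $Y_i$. The network $\Gamma$ of the necklace is a triangle with edges $e,x_0,y_0$, with $X$ attached parallel to $x_0$ and $Y$ attached parallel to $y_0$. We allow the terminals of an $X_i$ or $Y_i$ to coincide or to be disconnected, provided that $\Gamma$ is connected and the terminals coincide in at most one $X_i$. Every cyclic diagram is a necklace after suitable numbering.

For a necklace $D$ whose network has $v$ vertices, we use the normalization
\begin{equation}
\label{equation:Necklace}
K^{i,n}(D)=\uKh^{i+n-1,\;2n-v}(D).
\end{equation}

\begin{lemma}
\label{lemma:Pass}
The groups \eqref{equation:Necklace} agree with those of some realization of $\Gamma$ in each of the following cases:
\begin{enumerate}
\item $k=1$;
\item $X$ or $Y$ has no edges;
\item one edge separates the terminals of $X$;
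\item the terminals of $Y$ are equal or adjacent.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $k=1$. Let $\gamma_1,\dots,\gamma_4$ be the arcs from $R_2$ to $R_1$ in cyclic order, with the top region between $\gamma_1$ and $\gamma_2$. Sweep $\gamma_1$ over or under $R_2$, so that on leaving $R_2$ it crosses $\gamma_2,\gamma_3,\gamma_4$ in turn. The new diagram has checkerboard graph $\Gamma$, and the new crossings are $y_0,e,x_0$ in this order. They alternate between plus and minus edges. We choose over or under so that $e$ is the minus edge.

Of the three arcs crossed, exactly one is directed like $\gamma_1$ relative to $R_2$. So the change in writhe does not depend on the tangles or the orientation. When the tangles are trivial it is $-1$. Thus we have added one positive and two negative crossings, and \eqref{equation:Isotopy} proves (1).

In the other cases, all but at most one of the odd tangles, or all but at most one of the even tangles, consist of two horizontal strands, possibly carrying connected summands. Treating the summands as beads, as in Lemma \ref{lemma:Moves}, reduces these cases to (1).
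\end{proof}

\begin{theorem}
\label{theorem:Necklace}
Let $D$ be a necklace whose network $\Gamma$ is definite, and put $m=m(\Gamma)$. Then $K^{*,n}(D)=0$ for $n<m$, and $K^{*,m}(D)=K^{0,m}(D)\cong\Z$.
\end{theorem}

\begin{proof}
Define $m^*(\Gamma)$ and \textit{$*$-monic} as in Definition \ref{definition:Depth}, but range over all necklaces whose networks have the same cycles as $\Gamma$ and the same division of the edges into $e,x_0,y_0,X,Y$.

An edge of $X\cup Y$ that is a loop or a bridge of $\Gamma$ is a negative or positive nugatory crossing, respectively, and untwisting it gives a necklace. The two resolutions of any other crossing $h$ are necklaces with networks $\Gamma\del h$ and $\Gamma/h$, and \eqref{equation:LES} holds for them. Therefore Lemma \ref{lemma:Moves}(1),(2) and Lemma \ref{lemma:Expand} hold for $m^*$, as long as $x_0$ and $y_0$ are never deleted or contracted.

We prove two statements by induction on the number of edges. First, $\Gamma$ is $*$-monic with $m^*(\Gamma)=m(\Gamma)$. Second, $m^*(\Gamma/F)+|F|>m(\Gamma)$ for each $F$ as in Theorem \ref{theorem:Definite}(c). Loops are removed as before, and we follow the cases in the proof of Theorem \ref{theorem:Definite}.

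The set $P$ contains $x_0$ and $y_0$, so Case 1 does not occur. The other edges of $P$ lie all in $X$ or all in $Y$. Lemma \ref{lemma:Pass}(2) therefore gives $m^*(P;F)\ge m(P;F)$ for every forest $F$ outside $P$, and shows that $P$ is $*$-monic of depth $b$. The proofs of (a) and (c) in Cases 2 and 4 use only the depth of $P$, lower bounds on $m(P;F)$, the inductive hypothesis, and Lemma \ref{lemma:Expand} for sets containing $P$. So they apply to $m^*$ without change.

In Case 3, the cut is $\{x_0,g\}$ with $g\in X$, or $\{y_0,g\}$ with $g\in Y$. Recall that $F$ avoids $P$ and $g$. If $g\in X$, or if $P$ has an edge in $Y$, then Lemma \ref{lemma:Pass}(3) or (4) applies to both $\Gamma$ and $\Gamma/F$. Both statements then follow from Theorem \ref{theorem:Definite}.

Otherwise $g$ separates the terminals of $Y$. Every ear of $\Gamma$ ends at $w$, so the tight ear forces $b\ge2$. Thus $P$ contains an edge $p$ of $X$ parallel to $x_0$. In the necklace, the crossings $p$ and $g$ both touch the top and bottom regions, and they twist in opposite directions. Flypes bring them together and a Reidemeister 2 move cancels them. This gives a necklace for $\Gamma'=\Gamma/g\del p$ and lowers $n$ by one.

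The same move turns each necklace for $\Gamma/F$ into one for $\Gamma'/F$. (If $x_0$ and $p$ have become loops, first untwist $p$ and reinsert it between the top and bottom regions.) This is Lemma \ref{lemma:Moves}(3) for $m^*$, with $a=y_0$ and $a'=p$. Both statements now follow by induction, as in Case 3.
\end{proof}

\section{Signature and extremal Khovanov homology}
\label{section:Signature}

Suppose that a diagram of $L$ has a connected checkerboard graph with $n_-$ minus edges. Its Goeritz form is $\mathcal G(\varphi)=\sum_h\pm\varphi(h)^2$, defined on vertex functions modulo constants, with sign $+$ on plus edges and $-$ on minus edges. We have $|\det\mathcal G|=\det L$. The formula of Gordon and Litherland \cite{GL} subtracts from $\sig\mathcal G$ the signed count of the edges that the oriented resolution deletes. That count is $c_+-n_-$, so
\begin{equation}
\label{equation:GL}
\sigma(L)=\sig\mathcal G+n_--c_+.
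\end{equation}

\begin{proposition}
\label{proposition:Signature}
Let $D$ be a cyclic diagram of $L$ whose network $\Gamma$ has $v$ vertices. Then $s_A(D)=v-2$, and $\sigma(L)-s_A(D)+c_+(D)$ is $-1$, $0$, or $1$. It is $-1$ exactly when $\Gamma$ is definite, and it is $0$ exactly when $\det L=0$.
\end{proposition}

\begin{proof}
Let $n$ be the total number of non-terminal vertices of the $X_i$ and $Y_i$. Then $s_A(D)=n+k$ and $v=n+k+2$.

By \eqref{equation:GL}, both $\sigma+c_+$ and the determinant depend only on the abstract signed graph. So we may reorder and merge the tangles to make $k=1$, without changing $\Gamma$. The diagram built in Lemma \ref{lemma:Pass} has one minus edge and one more positive crossing than $D$. Its Goeritz form is the restriction of $Q$ to the potentials of $\Gamma$. Thus $\sigma(L)+c_+(D)$ is the signature of a $(v-1)$-dimensional subspace of a Lorentzian space.

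If this subspace contains a vector with $Q<0$, it is nondegenerate of signature $v-3$. Otherwise it is either degenerate of signature $v-2$ or positive definite of signature $v-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:Diagram}]
Proposition \ref{proposition:Signature} gives the formula for $\sigma(L)$. If the sign is $-$, then $\Gamma$ is definite. Theorem \ref{theorem:Necklace} and \eqref{equation:Shift} show that $Kh^{*,j_{\min}}(L)=Kh^{i_0,j_{\min}}(L)\cong\Z$, where
$$i_0=m(\Gamma)-1-c_-,\qquad j_{\min}=2m(\Gamma)-v+c_+-2c_-.$$
Hence $2i_0-j_{\min}=v-2-c_+=\sigma(L)+1$.

Mirroring negates $\sigma$. It also negates $s_A-c_+$, because $s_A+s_B=c_++c_-$. So the case of the sign $+$ follows by taking the mirror image.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:Main}]
The link has a cyclic diagram $D$. If $\det L\ne0$, apply Theorem \ref{theorem:Diagram}.

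If $\det L=0$, then $\sigma(L)=s_A(D)-c_+(D)$. All quantum gradings of $Kh(L)$ then have the parity of $\sigma(L)$. The diagonals $2i-j=\sigma(L)\pm1$ are empty, and the conjecture fails for $L$.

By \cite[Corollary 3.6 and the proofs of Theorem 4.1 and Corollary 4.5]{DL20}, $L$ has a diagram $D'$ of Turaev genus one such that one extremal group is $\Z$ and lies on the diagonal $2i-j=s_A(D')-c_+(D')$. This number differs from $\sigma(L)$ by at most one \cite[Proposition 3.1]{DL18}. It has the parity of $\sigma(L)$, so it equals $\sigma(L)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corollary:Jones}]
A knot has odd determinant, and the graded Euler characteristic of $Kh(K)$ is $(q+q^{-1})V_K(q^2)$. In case (1) of Theorem \ref{theorem:Main}, we get $j_{\min}=2m-1$ and $a_m=(-1)^{i_0}$, where $i_0=m+\sigma(K)/2$. In case (2), we get $j_{\max}=2M+1$ and $a_M=(-1)^{i_0}$, where $i_0=M+\sigma(K)/2$.
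\end{proof}

The proof of Theorem \ref{theorem:Diagram} uses only the properties of $Kh$ listed in Section \ref{section:Background}. Odd Khovanov homology shares them \cite{ORS,LP}, so Theorem \ref{theorem:Diagram} holds for it as well.

\section{Examples}
\label{section:Examples}

\begin{example}
\label{example:Pretzel}
Let $n\ge2$ and $q>n(n+1)$. Start with $P$ for $b=n-1$, and add disjoint paths $c$ and $c'$ from $u_1$ to $u_2$ of lengths $n+1$ and $q$. This network represents the pretzel link $P(-n,n+1,q)$ up to mirror image. It is definite because
$$\frac{n-1}{n}+\frac1{n+1}+\frac1q<1,$$
and it falls under Case 4 of Theorem \ref{theorem:Definite}. By Lemma \ref{lemma:Ears}, deleting an edge of $c'$ leaves depth $n$, and deleting any other edge leaves a smaller depth. So the depth is $n$. The lowest $n+1$ quantum gradings of the complex of this almost alternating diagram are acyclic, and the next one has homology $\Z$.
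\end{example}

\begin{example}
According to the computations in \cite[Example 6.2]{DL20}, the knots $12n_{809}$ and $12n_{835}$ have homology of rank two in grading $j_{\max}$. Their values of $(\sigma,i_0,j_{\min})$ are $(-2,-4,-5)$ and $(0,-7,-13)$. In both cases $2i_0-j_{\min}=\sigma-1$, so neither statement of Theorem \ref{theorem:Main} holds. These knots are non-alternating, and Corollary \ref{corollary:Knots} follows.
\end{example}

\begin{example}
The pretzel link $P(-2,4,4)$ has a cyclic diagram and determinant $|-8-8+16|=0$. It is non-split because its pairwise linking numbers are nonzero. It is non-alternating because non-split alternating links have nonzero determinant. So it has Turaev genus one and is a counterexample to the conjecture as originally stated.
\end{example}

Theorem \ref{theorem:Main} does not extend to Turaev genus two, since both extremal groups of $10_{132}\#\overline{10_{132}}$ have rank two \cite[Example 5.1]{DL20}. We do not know whether Theorem \ref{theorem:Diagram} extends in the following form. Our argument depends on $Q$ having only one negative direction.

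\begin{question}
Let $D$ be any connected diagram of a link $L$ with $\sigma(L)=s_A(D)-c_+(D)-1$. Is $Kh^{*,j_{\min}}(L)\cong\Z$?
\end{question}

\end{document}
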